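# A q-expansion principle for $E_\infty$-orientations, and a short proof that $M\mathrm{String}^h$ orients $\mathrm{tmf}_1(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debray and Yu construct $E_\infty$-maps $M\mathrm{String}^h[1/n]\to \mathrm{tmf}_1(n)$ from the orientation theorems of Ando–Hopkins–Rezk and Senger. We prove their theorem without using either of these. We write the orientation down on the Tate curve using symmetric powers. We then show that an $E_\infty$-orientation of Tate $K$-theory lifts to $\mathrm{tmf}_1(n)$ as soon as its genus takes values in modular forms. We also shorten their comparison of string$^h$ structures with the condition $W_7=0$, and extend it to dimension 10, which is sharp.

## 1. Introduction

Let $V$ be a spin$^c$ bundle with determinant line $L$, and let $\lambda=p_1/2$. Following Devalapurkar [Dev], a *string$^h$ structure* on $V$ is a lift of $\lambda(V\oplus L)$ through $ku\to H\mathbb Z$. Equivalently, it is a trivialization of the $ku$-Bockstein of this class. The Thom spectrum $M\mathrm{String}^h$ is an $E_\infty$-ring receiving maps from $M\mathrm{String}$ and $MU$ (see §3).

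**Theorem A** (Debray–Yu [DY, Theorem 4.4]). *For every $n\ge2$ there is an $E_\infty$-map*
$$\sigma_1(n)\colon M\mathrm{String}^h[1/n]\longrightarrow \mathrm{tmf}_1(n).$$
*Its restriction to $MU$ is Senger's lift of Hirzebruch's level $n$ genus. Its restriction to $M\mathrm{String}$ is the Ando–Hopkins–Rezk lift $\sigma\colon M\mathrm{String}\to\mathrm{tmf}$ of the Witten genus, followed by $\mathrm{tmf}\to\mathrm{tmf}_1(n)$.*

### Previous proofs

Devalapurkar obtained an orientation for $n=3$, localized at 2. The only proof I know for general $n$ is that of [DY]. It identifies $M\mathrm{String}^h$ with $M\mathrm{String}\otimes MU$, multiplies the two orientations in $\mathrm{Tmf}_1(n)$, and lifts the product to $\mathrm{tmf}_1(n)$. Its weight lies in two imported theorems, which have different proofs.

- Ando–Hopkins–Rezk [AHR] use Rezk's formula for the logarithm in terms of power operations, Hecke operators, a classification of $K(1)$-local orientations by $p$-adic measures, and the Eisenstein measure. Wilson [Wil] and Absmeier [Abs] adapt this method to level structures.
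- Senger [Sen] uses the Hopkins–Lawson obstruction theory, work of Arone–Lesh, the Morava $K$-theory of extraspecial $p$-groups, and a verification of the Ando criterion.

### What is new

We replace both arguments by a single one that uses none of the tools just listed. Put
$$R=\mathrm{tmf}_1(n),\qquad T=KU[1/n][[q]],$$
and let $R\to T$ be the $q$-expansion map recalled in §2.

**Theorem B** ($q$-expansion principle). *Let $M$ be $MU$, $M\mathrm{String}$ or $M\mathrm{String}^h$.*

*(a) An $E_\infty$-map $M\to T$ lifts to an $E_\infty$-map $M\to R$ if and only if it sends $\pi_*M$ into the subring $\pi_*R\otimes\mathbb Q$ of $\pi_*T\otimes\mathbb Q$.*

*(b) Two $E_\infty$-maps $M\to R$ that agree on homotopy groups are homotopic as $E_\infty$-maps.*

To my knowledge, part (a) is new. It constructs $\sigma_1(n)$ directly from the classical product formulas for the two genera. Uniqueness statements like (b) appear in [AHR, Wil, Sen]. We prove (b) too, and use it to recognize the two restrictions of $\sigma_1(n)$. Thus the maps of [AHR] and [Sen] enter only through the genera they induce. We do not reprove the orientation of $\mathrm{tmf}$ itself, which the construction does not need.

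Section 6 treats the other principal result of [DY], independently of §§4–5.

**Theorem C.** *(a) A string$^h$ bundle has a canonical trivialization of $W_7$.*

*(b) Let $X$ be a spin$^c$ manifold that has dimension at most 9, or is compact of dimension 10. For any spin$^c$ bundle $V$ on $X$, every trivialization of $W_7(V)$ comes from a string$^h$ structure.*

*(c) Statement (b) fails for the tangent bundle of a certain closed spin$^c$ 11-manifold.*

Debray and Yu prove (a), and prove (b) for tangent bundles in dimensions at most 8 and on closed 9-manifolds [DY, §5.1]. They leave dimension 10 open, apart from an existence statement for spin manifolds drawn from [DMW].

## 2. Conventions and quoted facts

A spectrum is *even* if its odd homotopy groups vanish, and *torsion-free* if its homotopy groups are. It is *$k$-truncated* if it has no homotopy above degree $k$. A *ghost* is a map that is zero on homotopy groups. We write $sl_1A=\tau_{\ge1}gl_1A$, and $L_2$ for $E(2)$-localization at a prime $p$.

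We use basic chromatic theory (see [Hov]), Wood's cofibre sequence $\Sigma ko\xrightarrow{\eta}ko\to ku$, and the following facts.

**(F1) Orientations** [ABGHR]. Let $b$ be a 1-connected spectrum over $bo$, with Thom spectrum $M$. Naturally in the $E_\infty$-ring $A$, the space of $E_\infty$-maps $M\to A$ is the space of nullhomotopies of
$$b\xrightarrow{J}\Sigma sl_1\mathbb S\to\Sigma sl_1A.$$
If this space is nonempty, its components form a torsor under $[b,sl_1A]$, which acts by multiplying Thom classes by units.

**(F2) Bousfield–Kuhn** [Kuh]. For $h\ge1$, the functor $L_{K(h)}$ factors through $\Omega^\infty$. In particular, $L_{K(h)}sl_1A\simeq L_{K(h)}A$, naturally in $A$.

**(F3) Units are almost local** [AHR, Theorem 4.11]. If $A$ is an $L_2$-local $E_\infty$-ring, the fibre of $(gl_1A)_{(p)}\to L_2gl_1A$ is 2-truncated. This general fact about units is the only result we take from [AHR].

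**(F4) Segal–Becker** [Seg, Bec]. The standard maps $\Sigma^\infty\mathbb{CP}^\infty\to bu$ and $\Sigma^\infty\mathbb{HP}^\infty\to bsp$ are rational equivalences. After applying $\Omega^\infty$, they have sections as maps of spaces.

**(F5) Atiyah–Bott–Shapiro** [Joa]. There is an $E_\infty$-map $M\mathrm{Spin}^c\to KU$ inducing the Todd genus on $MU$ and the $\hat A$-genus on $M\mathrm{Spin}$.

**(F6) The rings $R$ and $T$.** Meier's connective $E_\infty$-ring $R$ is even, and $\pi_{2k}R$ is the group of holomorphic weight $k$ modular forms for $\Gamma_1(n)$ over $\mathbb Z[1/n]$. The map $R\to\mathrm{Tmf}_1(n)$ is an isomorphism on $\pi_i$ for $i\ge2$ [Mei, §2.1]. The ring $\mathrm{Tmf}_1(n)_{(p)}$ is $L_2$-local, being a limit of Landweber exact spectra of height at most 2.

The ring $T$ is the limit of the truncated monoid algebras $KU[1/n][q]/q^r$. Hill and Lawson construct $\mathrm{Tmf}_1(n)$ by gluing in Tate $K$-theory at the cusps [HL, §§5.1–5.3]. So evaluation at the Tate curve $\mathbb G_m/q^{n\mathbb Z}$, with its point $q$ of order $n$, is an $E_\infty$-map $R\to T$ inducing the $q$-expansion. By the classical $q$-expansion principle [Kat, §1.6],
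$$\pi_*R\to\pi_*T\ \text{ is injective with torsion-free cokernel.}\tag{1}$$

The map $\mathrm{tmf}\to R$ in Theorem A is the unique lift of $\mathrm{tmf}\to\mathrm{Tmf}_1(n)$. It exists and is unique because $R\to\tau_{\ge0}\mathrm{Tmf}_1(n)$ is pulled back from its 1-truncation, while $\tau_{\le1}\mathrm{tmf}=\tau_{\le1}\mathbb S$.

## 3. The Thom spectrum

We first give a short proof of the splitting in [DY, §2]. All bundles are stable.

**Lemma 1.** *There is an equivalence $B\mathrm{String}^h\simeq B\mathrm{String}\times BU$ under which the universal bundle is the sum $S\oplus U$ of the two universal bundles.*

*Proof.* The map $V\mapsto(V\oplus L,L)$ identifies $B\mathrm{Spin}^c$ with $B\mathrm{Spin}\times BU(1)$. Realification $r\colon bsu\to bspin$ is an isomorphism on $\pi_4$. Hence we may identify $bsu$ with $\Sigma^4ku$ so that $\lambda r$ is the truncation map. By definition, then,
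$$B\mathrm{String}^h=\Omega^\infty\big(bspin\times_{\Sigma^4H\mathbb Z}bsu\big)\times BU(1).$$
The projection of this fibre product to $bsu$ has fibre $bstring$, and $r$ gives a section. So $B\mathrm{String}^h\simeq B\mathrm{String}\times BSU\times BU(1)$, with universal bundles $S,E,L$ satisfying $V\oplus L=S\oplus E$. Finally, $(E,L)\mapsto U=E-L$ is an equivalence $BSU\times BU(1)\to BU$. ∎

Thus $M\mathrm{String}^h\simeq M\mathrm{String}\otimes MU$ is the Thom spectrum of $bstring\oplus bu$. As in [DY], this defines its $E_\infty$-structure and the maps from the two factors.

The tensor product is the coproduct of $E_\infty$-rings. So a reader who grants the two orientation theorems gets Theorem A at once, with no detour through $\mathrm{Tmf}_1(n)$. The next two sections prove it without them.

## 4. Proof of Theorem B

Let $b$ be $bu=\Sigma^2ku$, or $bstring=\Sigma^8ko=\Sigma^4bsp$, or their sum, according to the choice of $M$. Put
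$$G=sl_1R,\qquad Q=\operatorname{cofib}(sl_1R\to sl_1T).$$
By (1), both spectra are even and torsion-free.

**Proposition 2.** *Every ghost $b\to Q$ is null, and every ghost $b\to G$ is null.*

*Proof of Theorem B from Proposition 2.* The ring $\pi_*M\otimes\mathbb Q$ is polynomial on even generators, so $M_{\mathbb Q}$ is a free $E_\infty$-$\mathbb Q$-algebra. Homotopy classes of $E_\infty$-maps from $M$ to a rational $E_\infty$-ring are therefore the same as graded ring maps on homotopy groups.

(a) The condition is clearly necessary. Conversely, let $\phi\colon M\to T$ satisfy it. By (F1), $\phi$ determines a lift $o\colon b\to Q$ of $b\to\Sigma sl_1R$, and $\phi$ lifts to $R$ exactly when $o$ is null. By hypothesis $M\to T_{\mathbb Q}$ lifts to $R_{\mathbb Q}$, so $o$ is rationally null. Since $Q$ is torsion-free, $o$ is a ghost, and hence null.

(b) By (F1), the two maps differ by an element of $[b,G]$. They are rationally homotopic and $G$ is torsion-free. So this element is a ghost, and hence zero. ∎

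We prove Proposition 2 in four steps. The comparison with $\mathbb{CP}^\infty$, and its use together with (F2) and (F3), is borrowed from Senger's uniqueness argument [Sen, §3]. The new point is to work with the cofibre $Q$, in Step 3.

### Step 1. Comparison with projective spaces

Let $P\to b$ be $\Sigma^\infty\mathbb{CP}^\infty\to bu$, or $\Sigma^4\Sigma^\infty\mathbb{HP}^\infty\to\Sigma^4bsp$, or their sum. Let $C$ be its cofibre.

By (F4), $\pi_*C$ is torsion. Also $C$ is 3-connected, because $P\to b$ is an isomorphism on $\pi_{\le2}$ and $\pi_3b=0$.

**Lemma 3.** *Let $N$ be an even spectrum.*

*(a) If $N$ is torsion-free, then $[C,N]\to[b,N]$ is injective, and its image is the group of ghosts.*

*(b) If $N$ is $K(1)$-local, then $[C,N]=0$ and $[\Sigma b,N]=0$.*

*Proof.* The spectrum $P$ has finite type and only even cells, so the Atiyah–Hirzebruch spectral sequence for $N^*P$ collapses. Hence $[\Sigma P,N]=0$. If $N$ is torsion-free, it also follows that a rationally null map $P\to N$ is null. Now (a) follows from the exact sequence
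$$0=[\Sigma P,N]\to[C,N]\to[b,N]\to[P,N],$$
since $P\to b$ is a rational equivalence.

By (F2) and (F4), $P\to b$ has a section after $K(1)$-localization. So $K(1)$-locally $\Sigma P\simeq C\oplus\Sigma b$, which gives (b). ∎

By Lemma 3(a), it remains to prove that $[C,Z]=0$ for $Z=Q$ and $Z=G$.

### Step 2. Localization

Since $C$ is torsion, $[C,Z]=\prod_p[C_{(p)},Z_{(p)}]$. The factors with $p\mid n$ vanish, because $n$ acts invertibly on $Z$. Fix $p\nmid n$, and put
$$dZ=\operatorname{fib}(Z_{(p)}\to L_2Z),\qquad \hat Z=(L_2Z)^\wedge_p=L_{K(1)\vee K(2)}Z.$$

Apply (F3) to $\mathrm{Tmf}_1(n)_{(p)}$ and $T_{(p)}$. Their $p$-local unit spectra differ from $G_{(p)}$ and $sl_1T_{(p)}$ only by cofibres with homotopy in degrees 0 and 1. On such spectra $L_2$ is rationalization. Hence $dG$ and $d(sl_1T)$ are 2-truncated, and so $dQ$ is 3-truncated.

As $C$ is 3-connected, $[C_{(p)},dZ]=0$. Therefore
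$$[C_{(p)},Z_{(p)}]\hookrightarrow[C_{(p)},L_2Z]=[C,\hat Z],$$
where the equality holds because $C$ is torsion. It suffices to show that $[C,\hat Q]=0$ and $[C,\hat G]=0$.

Write
$$R_1=L_{K(1)}R,\quad R_2=L_{K(2)}R,\quad R_{12}=L_{K(1)}R_2,\quad T_1=L_{K(1)}T.$$
The spectra $T$ and $b$ are $K(2)$-acyclic, since $KU$, $ku$ and $ko$ are.

Being even, $R$ is complex orientable. By (1), $\pi_*R/p$ embeds in $\pi_*T/p$, where $v_1$ is a unit. So $p,v_1$ is a regular sequence in $\pi_*R$. With $I=(p,v_1)$, the standard formulas for localizing complex oriented spectra give
$$\pi_*R_1=(v_1^{-1}\pi_*R)^\wedge_p,\qquad \pi_*T_1=(\pi_*T)^\wedge_p,$$
$$\pi_*R_2=(v_2^{-1}\pi_*R)^\wedge_I,\qquad \pi_*R_{12}=(v_1^{-1}\pi_*R_2)^\wedge_p,$$
and $p,v_1$ remains regular in $\pi_*R_2$.

These four rings are even, torsion-free and $p$-complete. The maps $\pi_*R_1\to\pi_*T_1$ and $\pi_*R_2\to\pi_*R_{12}$ are injective modulo $p$. They are therefore injective with torsion-free cokernel. Thus
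$$T_1/R_1\ \text{ and }\ R_{12}/R_2\ \text{ are even and torsion-free.}\tag{2}$$

### Step 3. $[C,\hat Q]=0$

By (F2), $L_{K(1)}Q\simeq T_1/R_1$ and $L_{K(2)}Q\simeq\Sigma R_2$. The chromatic fracture square identifies the fibre of $\hat Q\to L_{K(1)}Q$ with that of $L_{K(2)}Q\to L_{K(1)}L_{K(2)}Q$. This gives a fibre sequence
$$R_{12}/R_2\longrightarrow\hat Q\longrightarrow T_1/R_1.$$
By (2) and Lemma 3(b), $[C,T_1/R_1]=0$. By (2) and Lemma 3(a), it remains to show that every ghost $b\to R_{12}/R_2$ is null.

First we claim that
$$\pi_*(R_2\otimes b)=I\cdot\pi_*(R_2\otimes b).\tag{3}$$
Over the ring $\pi_*(R_2\otimes ku)/I$, the formal group laws of $R_2$ and $ku$ are isomorphic. Their $p$-series are $v_2x^{p^2}+\cdots$ and $\beta^{p-1}x^p$, where $\beta$ is the Bott class. Comparing coefficients of $x^p$ gives $\beta^{p-1}=0$, so both series vanish. Since $v_2$ is a unit, the ring is zero. This proves (3) with $ku$ in place of $b$.

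Since $\eta=0$ in $\pi_*R_2$, Wood's sequence makes $\pi_*(R_2\otimes\Sigma^2ko)$ a quotient of $\pi_*(R_2\otimes ku)$. So (3) also holds for $ko$, and hence for $b$.

Now take a ghost $b\to R_{12}/R_2$. Since $[b,\Sigma R_2]=0$, it lifts to a map $g\colon b\to R_{12}$, and $g_*(\pi_*b)\subset\pi_*R_2$. Extending $g$ linearly gives a $\pi_*R_2$-linear map
$$\psi\colon\pi_*(R_2\otimes b)\longrightarrow\pi_*R_{12}.$$
Rationally, the source is spanned over $\pi_*R_2$ by $\pi_*b$. Since $\pi_*R_{12}/\pi_*R_2$ is torsion-free, the image $\mathfrak a$ of $\psi$ lies in $\pi_*R_2$. By (3), $\mathfrak a=I\mathfrak a$. Since $\pi_*R_2$ is $I$-adically separated, $\mathfrak a=0$.

So $g$ is itself a ghost. Its target is even, torsion-free and $K(1)$-local, so $g$ is null by Lemma 3. This proves Proposition 2 for $Q$, and with it Theorem B(a).

We never had to identify the gluing map $L_{K(1)}Q\to L_{K(1)}L_{K(2)}Q$. The corresponding map for the units of $\mathrm{tmf}$ is where Hecke operators enter in [AHR].

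### Step 4. $[C,\hat G]=0$

This step is needed only for uniqueness. By (F2), the fracture square gives a fibre sequence
$$\Sigma^{-1}R_{12}\to\hat G\to R_1\oplus R_2.$$
The groups $[C,R_1]$, $[b,R_2]$ and $[\Sigma b,R_{12}]$ vanish. So any map $C\to\hat G$ is null on $b$, and factors through $\Sigma P$. It is therefore enough to extend every map $\gamma\colon\Sigma P\to\hat G$ over $\Sigma b$.

Since $(dG)^\wedge_p$ is 3-truncated, $\pi_i\hat G=\pi_i(G^\wedge_p)=0$ for odd $i\ge5$. Hence $\gamma$ is determined by its restriction to the 3-skeleton. If $b=bstring$, this skeleton is trivial and we are done.

Otherwise the skeleton is the bottom cell $S^3$ of $\Sigma bu=\Sigma^3ku$. The restriction $\gamma|_{S^3}$ lifts to $\Sigma^{-1}R_{12}$, because $R_1\oplus R_2$ is even. The obstruction to extending this lift over $\Sigma^3ku$ lies in $[\Sigma^3(ku/\mathbb S),R_{12}]$.

Now $ku/ko\simeq\Sigma^2ko$. Also $ko/\mathbb S$ is $K(1)$-locally equivalent to $ko$, by the standard fibre sequence $L_{K(1)}\mathbb S\to KO^\wedge_p\to KO^\wedge_p$. Lemma 3(b), applied to $bstring$ and the even suspensions of $R_{12}$, gives $[\Sigma^iko,R_{12}]=0$ for all odd $i$. So the obstruction vanishes. This completes the proof of Proposition 2 and Theorem B. ∎

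## 5. Proof of Theorem A

We need $E_\infty$-maps to $T$ that induce the Witten and Hirzebruch genera. For $j\in\mathbb Z/n$, put
$$s_j(x)=\prod_{m>0,\ m\equiv j\ (\mathrm{mod}\ n)}\frac{1-q^m}{1-q^me^x}.$$
On the curve $\mathbb G_m/q^{n\mathbb Z}$, with coordinate $e^x$, the two genera have characteristic series
$$W(x)=\frac{x/2}{\sinh(x/2)}\,s_0(x)s_0(-x),\qquad
H(x)=\frac{x}{1-e^{-x}}\;e^{-x/n}\;\frac{s_0(x)\,s_0(-x)}{s_{-1}(x)\,s_1(-x)}.$$

The first is Witten's formula with parameter $q^n$. For the second, recall that by definition $H(x)=x/f(x)$, where $f(x)=x+\cdots$ and $f^n$ is an elliptic function with divisor $n[1]-n[q]$. The product
$$\vartheta(w)=\prod_{k\ge0}(1-q^{nk}w)\prod_{k\ge1}(1-q^{nk}w^{-1})$$
satisfies $\vartheta(q^nw)=-w^{-1}\vartheta(w)$. So $w^{-1}\big(\vartheta(w)/\vartheta(qw)\big)^n$ is elliptic, and $f(x)$ is a constant multiple of $e^{x/n}\vartheta(e^{-x})/\vartheta(qe^{-x})$. This gives the formula for $H$. (The opposite sign convention replaces $x$ by $-x$, which amounts to complex conjugation on $MU$.)

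Classically, the Witten genus of a string manifold is a modular form of level one [Zag], and Hirzebruch's genus takes values in modular forms for $\Gamma_1(n)$ [HBJ, Chapter 7]. Their $q$-expansions are rational, so both genera take values in $\pi_*R\otimes\mathbb Q$.

**Lemma 4.** *Each of the series $e^{x/n}$, $s_j(x)$ and $s_j(-x)$ is the characteristic series of an exponential class given by a map of spectra $bu\to sl_1T$.*

*Proof.* The inclusion of lines under tensor product is a map $\Sigma^2H\mathbb Z\to sl_1KU$. Its composite with the truncation $bu\to\Sigma^2H\mathbb Z$ has series $e^x$. Since $n$ acts invertibly on $sl_1T$, we may divide by $n$ and obtain $e^{x/n}$.

Next, consider the topological groupoid of finite-dimensional complex vector spaces graded by $\{0,\dots,r-1\}$. Give it direct sum and the truncated graded tensor product, with no Koszul signs. Its additive group completion is an $E_\infty$-ring [GGN]. Sending $q^i$ to $\mathbb C$ in degree $i$ identifies this ring with $ku[q]/q^r$, compatibly in $r$.

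The functor
$$V\longmapsto\operatorname{Sym}\Big(\bigoplus_{m>0,\ m\equiv j}q^mV\Big)$$
is symmetric monoidal from $\oplus$ to $\otimes$. Its values have constant term 1, so they are units. Taking the limit over $r$ and group completing the source gives a map of spectra $ku\to gl_1T$. Its restriction to $bu$ has series $s_j(x)$. Precomposing with complex conjugation gives $s_j(-x)$. ∎

*Proof of Theorem A.* By (F5), there are $E_\infty$-maps $MU\to T$ and $M\mathrm{String}\to T$ inducing the Todd and $\hat A$ genera. We modify them by the action in (F1).

- On $MU$, use sums and differences of the classes in Lemma 4 to change the Todd series into $H$.
- On $M\mathrm{String}$, use the class of $s_0$, composed with complexification $bstring\to bu$, to change the $\hat A$ series into $W$.

By Lemma 1, the two resulting maps combine to an $E_\infty$-map $M\mathrm{String}^h\to T$. Rationally, $\pi_*M\mathrm{String}^h$ is generated by the homotopy of the two factors. So this map takes values in $\pi_*R\otimes\mathbb Q$.

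By Theorem B(a), it lifts to $R$. Since $n$ is invertible in $R$, we obtain
$$\sigma_1(n)\colon M\mathrm{String}^h[1/n]\to\mathrm{tmf}_1(n).$$
By (1), its restrictions to $MU$ and $M\mathrm{String}$ induce the Hirzebruch and Witten genera. By Theorem B(b), they are homotopic, as $E_\infty$-maps, to the two maps named in the theorem. ∎

## 6. Proof of Theorem C

Write $B=B\mathrm{String}^h\simeq B\mathrm{String}\times BU$.

**(a)** The class $W_7$ is the integral Bockstein of $w_6$, so a trivialization of $W_7$ is an integral lift of $w_6$. Since $B\mathrm{String}$ is 7-connected, $w_6(S\oplus U)=c_3(U)\bmod 2$. The homotopy realizing this equality is unique up to homotopy, because $H^5(B;\mathbb Z/2)=0$. So $c_3(U)$ is the required canonical lift.

**(b)** Let $D\to B\mathrm{Spin}^c$ classify trivializations of $W_7$. Let $D'\to B\mathrm{Spin}^c$ classify lifts of $\lambda(V\oplus L)$ to $ku/\beta^2$. Both have fibre $K(\mathbb Z,6)$, while $B\to B\mathrm{Spin}^c$ has fibre $\Omega^\infty\Sigma^6ku$.

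On fibres, $B\to D'$ is an isomorphism on $\pi_6$. So is the map $B\to D$ from (a): on fibres its double is $c_3$, and $c_3$ maps $\pi_6BU$ onto $2\mathbb Z$. Hence $D$ and $D'$ are both the fibrewise 6-truncation of $B\to B\mathrm{Spin}^c$, and we identify them. (In [DY], the trivialization of $W_7$ is defined through $D'$.)

A trivialization of $W_7(V)$ is thus a lift $y$ of $\lambda(V\oplus L)$ to $ku/\beta^2$. It comes from a string$^h$ structure exactly when $y$ lifts to $ku$. By the exact sequence
$$ku^4(X)\to(ku/\beta^2)^4(X)\to ku^9(X)\xrightarrow{\ \beta^2\ }ku^5(X),$$
it suffices to show that $\beta^2$ is injective on $ku^9(X)$.

We may assume $X$ is connected. If $\dim X\le8$, or if $X$ is a noncompact 9-manifold, then $X$ has the homotopy type of a complex of dimension at most 8. In that case $ku^9(X)=0$.

Otherwise $X$ is compact of dimension $9+i$, with $i=0$ or $1$. Put $Y=X/\partial X$, read as $X_+$ if $X$ is closed. Poincaré duality for the spin$^c$ manifold $X$ is $\beta$-linear and gives
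$$ku^9(X)\cong\widetilde{ku}_i(Y)=\widetilde H_i(Y;\mathbb Z).$$
We show that this group injects into $\widetilde{KU}_i(Y)$, where $\beta$ is invertible.

For $i=0$ this is clear. For $i=1$, any nonzero class stays nonzero under some map $Y\to B\mathbb Z/m$, since $H_1(Y)$ is finitely generated. So it suffices to treat $B\mathbb Z/m$. Its reduced homology lies in odd degrees, so its Atiyah–Hirzebruch spectral sequence collapses, and the claim follows.

**(c)** Let $\nu$ be the normal bundle of an embedding of the Wu manifold $SU(3)/SO(3)$ in $\mathbb R^{11}$. It is oriented of rank 6, and $w_3(\nu)\ne0$. The sphere bundle $X=S(\nu\oplus\mathbb R)$ is a closed hypersurface in $\mathbb R^{12}$, so it is stably parallelizable. Give it the spin$^c$ structure of a stable framing.

Trivializations of $W_7(X)$ are then classified by $H^6(X;\mathbb Z)$. Those coming from string$^h$ structures form the image of $ku^6(X)$, on which $\mathrm{Sq}^3$ vanishes.

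The collapse of the section at infinity, $X\to\mathrm{Th}(\nu)$, is injective on cohomology. So the pullback $t\in H^6(X;\mathbb Z)$ of the Thom class satisfies $\mathrm{Sq}^3t=w_3(\nu)\,t\ne0$ modulo 2. The trivialization $t$ therefore comes from no string$^h$ structure. ∎
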